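\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\tenv}[1]{\subsection{\bf #1}}
\newcommand{\ts}{\par\medskip\noindent{\bf Proof.}\ \ }
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\f}{\varphi}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Hyp}{\mathrm{Hyp}}

\begin{document}
\title[Fourfolds of Weil type and Kuga-Satake varieties]
{A direct proof of Lombardo's theorem on fourfolds of Weil type and
Kuga-Satake varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove by linear algebra that the fourth power of every abelian fourfold of
Weil type with discriminant one is isogenous to the Kuga-Satake variety of a
six-dimensional sub-Hodge structure of its second cohomology group. We also give
a short proof of the converse and of its analogue in higher dimensions.
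\end{abstract}

\maketitle

\begin{center}
{\sc Introduction}
\end{center}

Let $X$ be an abelian fourfold of Weil type with discriminant one. Building on
work of Paranjape \cite{Pa}, Lombardo \cite{Lo} found a polarized sub-Hodge
structure $T\subset H^2(X,\QQ)$ of type $(1,4,1)$ and proved that its Kuga-Satake
variety is isogenous to $X^4$ (see also \cite[Theorem 9.2]{vG2}). His proof
extracts a second fourfold from the even Clifford algebra of $T$, computes its
complex structure and polarization in an explicit basis, and compares it with $X$
by means of Mumford-Tate groups. The correspondence has since been studied
through the isogeny between $SU(2,2)$ and $SO(2,4)$ \cite{LPS}, and through
varieties of Kummer type and spinors \cite{OG, Ma, vG3}. It enters recent proofs
of the algebraicity of Weil classes \cite{FF, vGR}, where the fourfold is
recognized from a general $T$ by the universal property of the Kuga-Satake
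construction or by representation theory.

Here we let $T$ act on $H_1(X,\QQ)$. One identity between $4\times4$ matrices
shows that this action satisfies the Clifford relations. The Weil condition then
forces the complex structure of $X$ to be a product $ef$ of two orthogonal
vectors of $T_\RR$. The Hodge type of $T$, its polarization and the isogeny all
follow from this equation (Theorem \ref{main}). There is no second fourfold to
compare with $X$, no algebraic group is used, and $X$ need not be general. In the
last section we obtain the converse, and Lombardo's results in dimension
$n\equiv2\pmod4$, from a single pair of isotropic vectors.

The space $T$ is Lombardo's. Its Clifford action is a form of the classical
isomorphism $Spin(2,4)\cong SU(2,2)$; in particular, Howard and Pappas \cite{HP}
use such a space of antilinear endomorphisms, and the analogue of Proposition
\ref{alg}, over a $p$-adic field. Reading the discriminant from a maximal
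isotropic subspace is also standard, see \cite[Lemma 1.5]{vGR}. Our contribution
is the argument for Proposition \ref{key}, and the splitting in the proof of
Theorem \ref{high}. We use no result of \cite{Lo}.

\section{Abelian varieties of Weil type}

\tenv{Weil type}\label{weil}
Let $K=\QQ(\f)$, with $\f^2=-d$ and $d\in\QQ_{>0}$, and let $X$ be an abelian
variety with $K\subset\End_0(X):=\End(X)\otimes\QQ$. Put $W=H_1(X,\QQ)$ and let
$J$ be the complex structure on $W_\RR$; it commutes with $K$. We fix a
polarization $E$ compatible with $K$, that is, an alternating form on $W$ with
$$E(Jx,y)=-E(x,Jy),\qquad E(\f x,y)=-E(x,\f y),$$
and $E(x,Jx)>0$ for $x\neq0$. Then
$$H(x,y)=E(\f x,y)+\f E(x,y)$$
is a nondegenerate Hermitian form on $W$, $K$-linear in $x$.

The space $W_\RR$ is the sum of two complex subspaces, of dimensions $r$ and $s$,
on which $\f=\sqrt d\,J$ and $\f=-\sqrt d\,J$ respectively. One says that
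$(X,K,E)$ is of Weil type if $r=s$. The form $H(x,x)=E(\f x,x)$ is negative
definite on the first subspace and positive definite on the second, and the real
trace of $\f J$ is $2\sqrt d\,(s-r)$. Therefore
\begin{equation}\label{eqweil}
\text{Weil type}\iff \Tr(\f J)=0\iff H\text{ has signature zero}.
\end{equation}

\tenv{Discriminant}\label{disc}
A variety of Weil type has discriminant one if $H$ has the matrix
$\diag(1,\dots,1,-1,\dots,-1)$ in some $K$-basis of $W$; equivalently,
$(-1)^r\det H$ is a norm from $K$ (see \cite[\S5]{vG1}).

If $W$ is the sum of two $K$-subspaces on which $H$ vanishes, then $(X,K,E)$ is
of Weil type with discriminant one. Indeed, $H$ puts the two subspaces in
duality, so they have bases with $H(x_j,y_k)=\frac12\delta_{jk}$. The vectors
$x_j\pm y_j$ form an orthogonal basis on which $H$ takes the values $\pm1$, and
(\ref{eqweil}) applies.

\tenv{The second cohomology group}\label{h2}
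We identify $H^2(X,\QQ)$ with the space of $E$-self-adjoint
$u\in\End_\QQ(W)$, by sending $u$ to the alternating form $E(x,uy)$. A complexified
class $u$ has type $(1,1)$ if $uJ=Ju$, and type $(2,0)$ if $uJ=iu$. If $H^1(X,\QQ)$
is identified with $W$ by $v\mapsto E(v,\cdot)$, then $v\wedge w$ is the
endomorphism
\begin{equation}\label{eqwedge}
x\longmapsto E(v,x)w-E(w,x)v,
\end{equation}
and the form $\bigwedge^2E$ induced on $H^2(X,\QQ)$ is $\frac12\Tr(uu')$.

\section{Kuga-Satake varieties}

\tenv{Clifford algebras}\label{cliff}
Let $\psi$ be a nondegenerate symmetric form on a $\QQ$-vector space $V$ of even
dimension $n$, and write $\psi(v)=\psi(v,v)$. The Clifford algebra $C(V)$ is
generated by $V$ with the relations $v^2=\psi(v)$. It is simple of dimension
$2^n$, and the ordered products of distinct vectors of an orthogonal basis form a
basis of it. The even subalgebra $C^+(V)$ has dimension $2^{n-1}$, and it is
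simple when its center is a field \cite[Chapter V, \S\S1--2]{La}. We write
$\iota$ for the anti-involution which fixes $V$.

\tenv{Complex torus}\label{ks}
A Hodge structure of type $(1,n-2,1)$ on $V$ is polarized by $\psi$ exactly when
there are orthogonal vectors $e,f\in V_\RR$ with $\psi(e)=\psi(f)=-1$ such that
$$V^{2,0}=\CC(e+if),\qquad V^{1,1}=\langle e,f\rangle^\perp\otimes\CC,$$
and $\psi$ is positive definite on $\langle e,f\rangle^\perp$. The Kuga-Satake
variety $KS(V)$ is the complex torus, defined up to isogeny, with
$H_1(KS(V),\QQ)=C^+(V)$ and with complex structure given by left multiplication
by $ef$ (see \cite{KS} and \cite[\S5]{vG2}).

For $\lambda\in\QQ^*$ the rule $vw\mapsto\lambda vw$ identifies
$C^+(V,\lambda\psi)$ with $C^+(V,\psi)$. So the construction can be carried out
with any multiple of $\psi$. For the form $-\psi$, which is the one used in
\cite{Lo}, the complex structure reads $fe$.

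\tenv{Polarization}\label{kspol}
This is needed only in Section \ref{sechigh}. Let $\Tr$ be the trace of the
regular representation of $C^+(V)$. For a suitable $\alpha\in C^+(V)$, the form
$E(x,y)=\Tr(\alpha\iota(x)y)$ is a polarization of $KS(V)$
\cite[Proposition 5.9]{vG2}. Whichever such $\alpha$ is chosen, we have
\begin{equation}\label{eqadj}
E(cx,y)=E(x,\iota(c)y)\qquad(c\in C^+(V)).
\end{equation}

\section{A subspace of the second cohomology group}

In this section $W=K^4$ and $H(x,y)={}^txD\bar y$, where $D=\diag(1,1,-1,-1)$,
and $E$ is the coefficient of $\f$ in $H$. No complex structure is involved yet.

\tenv{Definition}\label{defT}
Every $K$-antilinear endomorphism of $W$ has the form $u_B(x)=BD\bar x$ with
$B\in M_4(K)$. Since $H(u_Bx,y)={}^t\bar x\,D\,{}^t\!B\,D\,\bar y$, the map $u_B$
is $E$-self-adjoint if and only if $B$ is alternating. Let $S$ be the
$12$-dimensional $\QQ$-vector space of these self-adjoint maps. Under \ref{h2} it
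is the $(-d)$-eigenspace of $\f^*$ on $H^2(X,\QQ)$.

Let $T\subset S$ be the $6$-dimensional subspace of those $u_B$ for which
$$
B=\begin{pmatrix}
0&a&b&c\\ -a&0&-\bar c&\bar b\\ -b&\bar c&0&\bar a\\ -c&-\bar b&-\bar a&0
\end{pmatrix}
\qquad(a,b,c\in K).
$$
As $\bar\f=-\f$, we have $T\cap\f T=0$, and so $S=T\oplus\f T$. On $T$ we put
$$\psi(u_B)=-a\bar a+b\bar b+c\bar c .$$
Thus, with $\Hyp$ denoting the hyperbolic plane,
\begin{equation}\label{eqform}
\psi\cong\diag(-1,-d,1,d,1,d)\cong\Hyp\oplus\Hyp\oplus[1]\oplus[d].
\end{equation}

\tenv{Proposition}\label{alg}
{\it We have $u^2=\psi(u)$ for all $u\in T$. The resulting homomorphism
$C(T)\to\End_\QQ(W)$ is an isomorphism, and it maps $C^+(T)$ onto $\End_K(W)$.}

\ts The map $u_B^2$ has the matrix $B\cdot D\bar BD$, which is
$$
\begin{pmatrix}
0&a&b&c\\ -a&0&-\bar c&\bar b\\ -b&\bar c&0&\bar a\\ -c&-\bar b&-\bar a&0
\end{pmatrix}
\begin{pmatrix}
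0&\bar a&-\bar b&-\bar c\\ -\bar a&0&c&-b\\ \bar b&-c&0&a\\ \bar c&b&-a&0
\end{pmatrix}
=\psi(u_B)\cdot I .
$$
The homomorphism is injective because $C(T)$ is simple, and both algebras have
dimension $64$. Even products of antilinear maps are $K$-linear, and both
$C^+(T)$ and $\End_K(W)$ have dimension $32$. \qed

\tenv{Remark}
The spaces $\f T$ and $T$ are the ones called $T_+$ and $T_-$ in
\cite[Theorem 3.8]{Lo}. To see this, let $w_1,\dots,w_4$ be the standard basis
of $W$. Lombardo's antilinear involution of $\bigwedge_K^2W$ sends
$w_1\wedge w_2$, $w_1\wedge w_3$, $w_1\wedge w_4$ to $w_3\wedge w_4$,
$w_2\wedge w_4$, $-w_2\wedge w_3$. Its fixed vectors are therefore the
$\sum_{j<k}B_{jk}\,w_j\wedge_Kw_k$ with $B$ as above. His embedding
$v\wedge_Kw\mapsto\frac12v\wedge w-\frac1{2d}\f v\wedge\f w$, followed by
(\ref{eqwedge}), sends such a vector to $\frac1{2d}\f u_B$.

\section{Abelian fourfolds}

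Let $(X,K,E)$ be any abelian fourfold of Weil type with discriminant one. A basis
as in \ref{disc} puts us in the situation of the previous section, with
$T\subset H^2(X,\QQ)$.

\tenv{Proposition}\label{key}
{\it There are orthogonal vectors $e,f\in T_\RR$ with $\psi(e)=\psi(f)=-1$ such
that the complex structure of $X$ is $J=ef$.}

\ts Let $U$ be the space of $K$-linear endomorphisms of $W$ which are
skew-adjoint for $E$, or equivalently for $H$. It has dimension $16$ over $\QQ$,
and the linear form $g\mapsto\Tr(\f g)$ on $U$ is nonzero, as one sees by taking
$g=\f$.

Let $u_1,\dots,u_6$ be an orthogonal basis of $T$. The $15$ products $u_ju_k$
with $j<k$ lie in $U$, and they are linearly independent by Proposition
\ref{alg}. Also $\Tr(\f u_ju_k)=0$, because conjugation by a third basis vector
changes the sign of $\f u_ju_k$. So these products span the kernel of the linear
form. Now $J\in U_\RR$, and $\Tr(\f J)=0$ by the Weil condition (\ref{eqweil}).
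Hence $J$ is a real linear combination of the $u_ju_k$. From
$$[u_ju_k,v]=2\psi(u_k,v)u_j-2\psi(u_j,v)u_k\qquad(v\in T_\RR)$$
we conclude that $[J,T_\RR]\subset T_\RR$.

Since $T_\RR$ generates $\End_\RR(W_\RR)$ and $J$ is not a scalar, there is a
$v\in T_\RR$ with $e:=[J,v]\neq0$. This $e\in T_\RR$ anticommutes with $J$,
because $J^2=-1$. Choosing $x$ with $ex\neq0$, we get
$$0<E(ex,Jex)=-E(ex,eJx)=-\psi(e)E(x,Jx).$$
So $\psi(e)<0$, and we rescale $e$ to have $e^2=-1$. Then
$f:=Je=\frac12[J,e]$ lies in $T_\RR$, and
$$f^2=-J^2e^2=-1,\qquad ef=-Je^2=J,\qquad fe=Je^2=-J. \qed$$

\tenv{Theorem}\label{main}
{\it Let $(X,K,E)$ be an abelian fourfold of Weil type with discriminant one.
\begin{enumerate}
\item The space $T$ is a sub-Hodge structure of $H^2(X,\QQ)$ of type $(1,4,1)$.
It is polarized by $\bigwedge^2E|_T=4\psi$, and
$-2\psi\cong\Hyp\oplus\Hyp\oplus[-2]\oplus[-2d]$.
\item The Kuga-Satake variety of $T$ is isogenous to $X^4$.
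\item We have $S=T\oplus\f T$, and $u\mapsto\f u$ is an isomorphism of Hodge
structures $T\to\f T$ which multiplies the polarization by $d$. In particular
{\rm(2)} also holds for $\f T$.
\end{enumerate}}

\ts (1) Write $J=ef$ as in Proposition \ref{key}. Then
$(e+if)J=-f+ie=i(e+if)$, so $e+if$ has type $(2,0)$ and $e-if$ has type $(0,2)$.
A nonzero $v\in T_\RR$ orthogonal to $e$ and $f$ anticommutes with both, so it
commutes with $J$ and has type $(1,1)$. Moreover $\psi(v)>0$, since
$E(vx,Jvx)=\psi(v)E(x,Jx)$. By \ref{ks}, $T$ is a sub-Hodge structure of type
$(1,4,1)$ polarized by $\psi$. Finally $\frac12\Tr(u^2)=4\psi(u)$, and the
isometry class of $\psi$ is given by (\ref{eqform}).

(2) By Proposition \ref{alg} we have $H_1(KS(T),\QQ)=C^+(T)=\End_K(W)$, and the
complex structure is $g\mapsto efg=Jg$. Evaluation on a $K$-basis of $W$,
$$\End_K(W)\longrightarrow W^4=H_1(X^4,\QQ),\qquad
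g\longmapsto(gw_1,\dots,gw_4),$$
is an isomorphism of $\QQ$-vector spaces which respects the complex structures.
An integer multiple of it is the required isogeny.

(3) The decomposition was noted in \ref{defT}. Left multiplication by $\f$
preserves Hodge types because $\f$ commutes with $J$, and $(\f u)^2=du^2$. \qed

\section{Higher dimensions}\label{sechigh}

Let $(V,\psi)$ be a polarized Hodge structure of type $(1,n-2,1)$, with
$n=2m\equiv2\pmod4$ and $n\geq6$. (For $n=2$ the Kuga-Satake variety is an
elliptic curve.) Let $g_1,\dots,g_n$ be an orthogonal basis, and put
$$\f=g_1\cdots g_n,\qquad d=\psi(g_1)\cdots\psi(g_n)>0 .$$
Then $\iota(\f)=-\f$ and $\f\,\iota(\f)=d$. So $\f^2=-d$, and the center of
$C^+=C^+(V)$ is the imaginary quadratic field $K=\QQ(\f)$.

If $M\neq0$ is a left ideal of $C^+$, then $M_\RR$ is stable under the complex
structure, so $M=H_1(A_M,\QQ)$ for an abelian subvariety $A_M$ of $KS(V)$. The
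field $K$ acts on $A_M$, and by (\ref{eqadj}) the restriction of $E$ is a
polarization compatible with $K$. The following contains
\cite[Theorems 6.4, 7.1 and 7.3]{Lo}; we do not assume that $C^+$ is a matrix
algebra over $K$.

\tenv{Theorem}\label{high}
{\it For every left ideal $M\neq0$, the variety $(A_M,K,E)$ is of Weil type with
discriminant one. If $M$ is minimal, $KS(V)$ is isogenous to a power of $A_M$.
If moreover $C^+\cong M_{2^{m-1}}(K)$, then the exponent and the dimension of
$A_M$ are both $2^{m-1}$.}

\ts By Meyer's theorem, an indefinite rational quadratic form in at least five
variables is isotropic \cite[Chapter IV, \S3.2]{Se}. So $V$ contains a hyperbolic
plane, and there are $v,w\in V$ with $v^2=w^2=0$ and $vw+wv=1$. Hence
$$M=vwM+wvM .$$
Both summands are $K$-subspaces. By (\ref{eqadj}) we have
$E(vwx,vwy)=E(x,wv^2wy)=0$, and likewise with $v$ and $w$ exchanged. So $E$, and
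therefore $H$, vanishes on each summand, and \ref{disc} gives the first
assertion. The others hold because the simple algebra $C^+$ is a direct sum of
copies of a minimal left ideal. \qed

\tenv{Corollary}
{\it Suppose that $n=6$ and $-\psi\cong\Hyp\oplus\Hyp\oplus[l]\oplus[l']$ with
$l,l'<0$. Then $K\cong\QQ(\sqrt{-ll'})$, $C^+\cong M_4(K)$, and $KS(V)$ is
isogenous to $A^4$, where $A$ is an abelian fourfold of Weil type over $K$ with
discriminant one.}

\ts The form $-l\psi$ is isometric to (\ref{eqform}) with $d=ll'$. By \ref{ks}
and Proposition \ref{alg} we get $C^+\cong M_4(\QQ(\sqrt{-ll'}))$. Now apply
Theorem \ref{high}. \qed

\tenv{The general case}
Fix $(V,\psi)$ and a minimal left ideal $M$, and let the Hodge structure vary.
The elements $[v,w]$ with $v,w\in V$ generate $C^+$, and $[v,w]$ is a nonzero
multiple of $ef$ when $v,w$ span $\langle e,f\rangle$. So if $g\in\End_\QQ(M)$
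does not commute with $C^+$, commuting with $ef$ is a proper algebraic condition
on the plane $\langle e,f\rangle$. There are only countably many $g$. Hence, for a
very general Hodge structure, $\End_0(A_M)$ is the division algebra
$\End_{C^+}(M)$ and $A_M$ is simple. When $C^+\cong M_{2^{m-1}}(K)$ this gives
$\End_0(A_M)=K$, as in \cite[Corollary 6.3]{Lo}.

\end{document}
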